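\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\title{First-Order Logic\\ with Arbitrary Monadically Dependent Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\MSO}{\mathbf{MSO}}
\newcommand{\REG}{\mathbf{REG}}
\newcommand{\FO}{\mathbf{FO}}
\newcommand{\FOMOD}{\mathbf{FO{+}MOD}}
\newcommand{\BS}{\mathcal{B}\mathbf{\Sigma}}
\newcommand{\NC}{\mathbf{NC^1}}
\newcommand{\AC}{\mathbf{AC^0}}
\newcommand{\ACC}{\mathbf{ACC}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Arb}{\mathrm{Arb}}
\newcommand{\Dep}{\mathrm{Dep}}
\newcommand{\Reg}{\mathcal{R}eg}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

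\maketitle

\begin{abstract}
Fijalkow and Paperman proved a substitution property for monadic numerical predicates, and deduced the Straubing Conjecture for every fragment using only such predicates. We prove a substitution property for all \emph{monadically dependent} predicates, of any arity. If a sentence with first-order and modular quantifiers defines a regular language using such predicates, then so does a sentence with regular predicates, the same variables and the same nestings of quantifiers.

This range is optimal. For any hereditary class of predicates that contains the monadic ones and is not contained in ours, the Straubing property fails for some fragment, the Crane Beach property fails, and the Straubing Conjecture for the whole logic is equivalent to $\ACC \neq \NC$. The substitution property also holds for two non-hereditary classes: predicates of finite degree, and predicates relating only positions at distance $o(n)$.
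\end{abstract}

\section{Introduction}
A sentence about words may use numerical predicates, which are relations between positions fixed in advance for each length. When all of them are allowed, first-order logic ($\FO$) captures $\AC$, and its extension by modular quantifiers ($\FOMOD$) captures $\ACC$. Straubing~\cite{Straubing94} proposed that a regular language definable in a fragment with arbitrary predicates should be definable in the same fragment with regular ones. For $\FOMOD$ this statement is equivalent to $\ACC \neq \NC$~\cite{BCST92,Straubing94}.

\subsection{Monadic Predicates}
Straubing's principle has mostly been established one logic at a time. With arbitrary predicates it holds, for instance, for $\FO$~\cite{BCST92}, for $\BS_1$~\cite{MPT00}, and for $\mathbf{\Sigma}_2$ on languages with a neutral letter~\cite{BCPZ22}. For $\FOMOD$ it holds with monadic predicates~\cite{BS95,Straubing94}, and with addition~\cite{RS07}.

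Fijalkow and Paperman~\cite{FP17} obtained a statement covering all fragments at once. If an $\MSO$ sentence with order and monadic predicates defines a regular language, then the same sentence defines it with suitable regular predicates. They call this the \emph{substitution property}.

As they observe, it fails for binary predicates. One sentence can say that $P$ is an order-reversing bijection, and no regular predicate is such a bijection at every length. An extension to such predicates must therefore be allowed to modify the sentence. We keep its variables and its nestings of quantifiers, which are the resources restricted by the usual fragments, and we ask:
\begin{center}
\emph{For which predicates do all fragments have the Straubing property?}
\end{center}

\subsection{Dependent Predicates}
A predicate is \emph{monadically dependent}, or just \emph{dependent}, if no first-order formula encodes all finite graphs using this predicate, the order and monadic predicates. This is the case whenever the predicate induces only $2^{O(k)}$ patterns on $k$ positions, as monadic predicates do~\cite{BL22}. In arity two it means bounded twin-width~\cite{BGOSTT24}. A class of predicates is \emph{hereditary} if it is closed under deleting positions. We answer the question for all hereditary classes that contain the monadic predicates.
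\begin{enumerate}
\item Any number of dependent predicates can be eliminated from a sentence of $\FOMOD$ defining a regular language, in favour of regular predicates and without new nestings of quantifiers (Theorems~\ref{thm:dichotomy} and~\ref{thm:substitution}). So all fragments have the Straubing property over dependent predicates.
\item A hereditary class that contains the monadic predicates and one non-dependent predicate defines addition and multiplication. The Straubing property then fails for a fragment of $\FO$, and for $\FOMOD$ it is equivalent to $\ACC \neq \NC$ (Theorem~\ref{thm:main}).
\item Beyond hereditary classes, the elimination also applies to predicates of finite degree, and to predicates whose tuples have diameter $o(n)$. It fails for diameter $\varepsilon n$ (Corollary~\ref{cor:banded}).
\end{enumerate}
We do not treat set quantifiers, and on monadic predicates the conclusion of~\cite{FP17} remains stronger than ours. We do not separate $\ACC$ from $\NC$. By the second item, extending the first for $\FOMOD$ to any larger hereditary class would do so.

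\subsection{Background from Model Theory}
Our proofs use indiscernible sequences and their hulls~\cite{EM56}. Baldwin and Benedikt~\cite{BB00} used indiscernibles to collapse first-order queries over structures without the independence property, and Lemmas~\ref{lem:anchor} and~\ref{lem:witness} adapt their ideas. Their theorem gives Crane Beach results for $\FO$~\cite{BILST05}. Other results of this kind concern addition with monoid quantifiers~\cite{KS12} and $\FO$ with predicates of finite degree~\cite{CP17}. These works deal with a whole logic and assume a neutral letter. Here each quantifier, modular or not, has to be simulated at the cost of a single quantifier, and there may be no neutral letter.

That monadically dependent structures decompose along indiscernible sequences, while all others contain grids, goes back to Shelah~\cite{Shelah86} and was developed by Braunfeld and Laskowski~\cite{BL21,BL22}. The case of ordered binary structures is treated in~\cite{BGOSTT24}. We prove the version that we need directly, since it must allow modular quantifiers on one side and yield arithmetic on \emph{all} positions on the other.

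\subsection{Outline}
Section~\ref{sec:predicates} introduces a condition called thinness and proves a dichotomy between thinness and arithmetic. Section~\ref{sec:substitution} proves the substitution property for thin predicates. Section~\ref{sec:applications} derives the results on the Straubing and Crane Beach properties.

\section{Dependent Predicates and Thin Predicates}\label{sec:predicates}
This section fixes the definitions and establishes the structure theory.

\subsection{Predicates}
Words are non-empty, and $[n] = \set{0,\ldots,n-1}$. A \emph{predicate} of arity $k \geq 0$ is a family $\bP = (\bP_n)_{n \geq 1}$ with $\bP_n \subseteq [n]^k$. We write $\Arb$ for the class of all predicates and $\Arb_1$ for the monadic ones. A finite tuple $\ov\bP$ gives the structures $M_n(\ov\bP) = ([n],\le,\ov\bP_n)$.

A predicate is \emph{regular} if it is definable from $\le$ in $\FOMOD$. Equivalently~\cite{Straubing94}, for some $K$ it depends only on the order of its arguments and on the gaps between them and to both ends, counted up to threshold $K$ and modulo $K$. These predicates form the class $\Reg$.

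We call $\bQ$ a \emph{restriction} of $\bP$ if every $M_n(\bQ)$ is isomorphic to an induced substructure of some $M_{n'}(\bP)$. A class is \emph{hereditary} if it is closed under restrictions.

\begin{definition}
A predicate $\bP$ is \emph{dependent} if there is no first-order formula $\theta(x,y)$ over $\le$, $P$ and extra unary symbols with the following property: every finite graph is an induced subgraph of the graph defined by $\theta$ in some expansion of some $M_n(\bP)$. We write $\Dep$ for the class of dependent predicates.
\end{definition}

Relativizing quantifiers to a unary symbol shows that $\Dep$ is hereditary.

\begin{example}
If the structures $M_n(\bP)$ have altogether $2^{O(k)}$ induced substructures of size $k$ up to isomorphism, then $\bP$ is dependent~\cite{BL22}. This covers monadic predicates, regular predicates, well-nested matchings, and graphs of monotone functions such as $y = 2x$, $y = x^2$ and $y = n-1-x$.
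\end{example}

A tuple $\ov\bP$ \emph{defines arithmetic} if fixed first-order formulae using $\le$, $\ov\bP$ and some monadic predicates define $x+y=z$ and $x \cdot y = z$ on every $[n]$. A predicate that defines arithmetic is not dependent, because a graph on $[k]$ is coded by the set of the numbers $ik+j$ for its edges $(i,j)$.

\subsection{Formulae and Fragments}
The atoms are $x \le y$, $P(\ov x)$, and the letter atoms $\ba(x+c)$, $\ba(c)$ and $\ba(\mathrm{last}-c)$ for integers $c$. A letter atom is false if its position does not exist. Formulae of $\FOMOD$ are built from atoms and negated atoms using $\wedge$, $\vee$, $\exists$, $\forall$ and $\exists^{r,q}$ with $q \ge 2$. Here $\exists^{r,q} x\ \psi$ says that the number of $x$ satisfying $\psi$ is $r$ modulo $q$. Up to equivalence, these formulae are closed under negation. A formula without letter atoms is \emph{numerical}. The language defined by $\varphi$ with the predicates $\ov\bP$ is $L_{\varphi,\ov\bP}$.

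\begin{definition}
A \emph{trace} of a formula is the sequence of quantifiers met on the path from its root to a subformula. Each quantifier is recorded with its variable and its modulus, if any, but without its residue. A \emph{fragment} is the set of all sentences whose traces belong to a given set.
\end{definition}

For a fragment $\F$ and a class $\PP$, we write $\F[\le,\PP]$ for the languages defined by sentences of $\F$ with predicates from $\PP$. We abbreviate $\F[\le,\Reg]$ to $\F[\Reg]$.

\begin{example}\label{ex:fragments}
The following are fragments, up to the usual normal forms: $\mathbf{\Sigma}_k$, $\BS_k$, $\FO^2$ and its alternation levels, and $\FOMOD$ with prescribed moduli, together with its two-variable and purely modular versions.

For all of them, $\F[\Reg]$ is unchanged if $\ba(x)$ is the only form of letter atom. Indeed, $\ba(x+c)$ can be written as $\exists y\,(y = x+c \wedge \ba(y))$, or in the same way with $\exists^{1,q}$, or as ``$x+c$ is a position'' $\wedge\ \forall y\,(y \neq x+c \vee \ba(y))$. The other letter atoms, their negations and nullary predicates are handled similarly. So it is enough to repeat the innermost quantifier, or to use any quantifier at top level.

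The first-order sentences of quantifier rank at most $c$ also form a fragment.
\end{example}

\subsection{Limits and Spines}
Let $\KK$ be a family of finite ordered structures of unbounded size over a finite relational signature. Expand them by one relation for each numerical formula of $\FOMOD$. A \emph{limit} of $\KK$ is a model $N$ of the common first-order theory of these expansions. Every numerical formula then has a meaning in $N$, and a sentence true throughout $\KK$ is true in $N$. In particular:
\begin{itemize}
\item every finite substructure of $N$, in the original signature, embeds in a member of $\KK$;
\item every non-empty definable subset of $N$ has a least element;
\item every definable subset $Z$ has a size $|Z|_q \in \Z/q\Z$, and an integer linear identity between indicator functions of definable sets implies the same identity between their sizes.
\end{itemize}
Definable sets may use parameters. Definable functions are total and use none.

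A \emph{spine} is a strictly increasing family $(\alpha_t)_{t \in \R}$ in $N$ such that, for every numerical formula $\theta$, the truth of $\theta(\alpha_{t_1},\ldots,\alpha_{t_r})$ depends only on the order type of $\ov t$. By Ramsey's theorem and compactness, some limit of $\KK$ has a spine. Its \emph{hull} $H$ is the set of all values $f(\alpha_{\ov t})$ of definable functions. Least witnesses are definable, so $H$ is an elementary substructure of $N$.

Let $\Gamma$ be the group of increasing bijections of $\R$, and $\Gamma_s$ the stabilizer of $s$. The rule $\pi f(\alpha_{\ov t}) = f(\alpha_{\pi \ov t})$ defines an action of $\Gamma$ on $H$ that preserves all numerical formulae.

Say that a finite set $S \subseteq \R$ supports $x \in H$ if every $\pi$ fixing $S$ pointwise fixes $x$. If $S$ and $S'$ support $x$ and $t \in S \setminus S'$, then moving $t$ slightly does not change $x$. By invariance under $\Gamma$, neither does moving it anywhere between its neighbours in $S$, so $S \setminus \set{t}$ supports $x$. Hence there is a least set supporting $x$, its \emph{support}. An element is determined by its orbit and its support. We may therefore speak of replacing points of the support by others in the same order, and different replacements give different elements.

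\begin{definition}
A spine is \emph{thin} if all supports in its hull have at most one point. A tuple $\ov\bP$ is \emph{thin} if, for all $d \geq 1$ and $\rho$, the family $\set{M_n(\ov\bP) \mid n \equiv \rho \bmod d}$ has a limit with a thin spine.
\end{definition}

Equivalently, a spine is thin if each definable function, restricted to increasing tuples of the spine, depends on at most one argument. So a subfamily of a thin spine whose index set is order-isomorphic to $\R$ is again a thin spine.

\subsection{A Dichotomy}

\begin{theorem}\label{thm:dichotomy}
Every finite tuple of dependent predicates is thin. Every predicate that is not dependent has a restriction that defines arithmetic.
\end{theorem}

The idea is to let an element of $\Gamma$ act on a part of the hull only. If the spine is not thin, some relation must notice this, and a minimal way of noticing it is a grid.

Fix a limit of a family $\KK$ and a spine with hull $H$. By \emph{basic relations} we mean those of the original signature, including $\le$. The first lemma takes care of modular quantifiers.

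\begin{lemma}\label{lem:split}
Let $X \subseteq H$ be invariant under $\Gamma_s$. For $\pi \in \Gamma_s$, let $\pi_X$ act as $\pi$ on $X$ and as the identity on $H \setminus X$. If all the maps $\pi_X$ preserve the basic relations, then they preserve all numerical formulae.
\end{lemma}

\begin{proof}
We use induction on formulae. Connectives and first-order quantifiers are immediate, because $\pi_X$ is a bijection of an elementary substructure. Suppose that $\theta$ is preserved. Take $\ov x$ in $X$ and $\ov y$ in $H \setminus X$, and for $\pi,\pi' \in \Gamma_s$ put
\[ c(\pi,\pi') = |\set{z \mid \theta(\pi\ov x,\pi'\ov y,z)}|_q\ . \]
By induction and invariance under $\Gamma$, the truth of $\theta(\pi\ov x,\pi'\ov y,z)$ does not depend on $\pi'$ when $z \in X$, and does not depend on $\pi$ when $z \in H \setminus X$. Therefore
\[ c(\pi_1,\pi_1') - c(\pi_1,\pi_2') - c(\pi_2,\pi_1') + c(\pi_2,\pi_2') = 0\ , \]
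since the corresponding identity of indicator functions holds on $H$, hence on $N$.

We also have $c(\gamma\pi,\gamma\pi') = c(\pi,\pi')$. Taking $(\pi_1,\pi_2,\pi_1',\pi_2') = (\gamma\pi,\gamma,\gamma,1)$ shows that $\pi \mapsto c(\pi,1) - c(1,1)$ is a homomorphism from $\Gamma_s$ to $\Z/q\Z$. Every element of $\Gamma_s$ is a $q$-th power in $\Gamma_s$, being conjugate to a translation on each maximal interval without fixed points. So the homomorphism is zero, and $\exists^{r,q} z\ \theta$ is preserved.
\qed\end{proof}

Let $s \neq t$ be in the support of $x$. Write $x(\sigma,\tau)$ for the result of replacing them by nearby points $\sigma$ and $\tau$. By invariance, this is strictly monotone in each argument; orient both arguments so that it is increasing. For $\sigma < \sigma'$ and $\tau < \tau'$, the comparison between $x(\sigma,\tau')$ and $x(\sigma',\tau)$ is always the same. So these elements are ordered lexicographically, either by $\sigma$ first or by $\tau$ first. In the former case we say that $s$ \emph{dominates} $t$ in $x$.

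Domination is transitive. With three oriented arguments, if the first dominates the second and the second dominates the third, then $x(\sigma,\tau,\upsilon') < x(\sigma,\tau',\upsilon) < x(\sigma',\tau,\upsilon)$, where primes denote larger values. Hence a non-empty support has a \emph{top}, which dominates all its other points.

Let $\ov z$ be a tuple in $H$. An \emph{$(s,t)$-move} replaces $t$ by a point $t'$ in exactly those entries in which $s$ dominates $t$. We require that $t$ be the only support point of $\ov z$ in the closed interval between $t$ and $t'$. A \emph{twist} of a basic relation $R$ is a triple $(\ov z,s,t)$ such that some $(s,t)$-move changes the truth of $R(\ov z)$.

\begin{lemma}\label{lem:twist}
If the spine is not thin, then some basic relation has a twist.
\end{lemma}

\begin{proof}
Suppose that there is no twist. Fix $s$, and let $X$ be the set of elements with top $s$. Let $\pi \in \Gamma_s$, let $\ov x$ be in $X$ and $\ov y$ in $H \setminus X$. We show that $R(\ov x,\ov y) \Leftrightarrow R(\pi\ov x,\ov y)$ for each basic relation $R$, with its arguments in any order.

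If an entry of $\ov y$ has $s$ in its support, its top is some $u \neq s$. A small $(u,s)$-move removes $s$ from this support. It affects neither $\ov x$ nor $\pi\ov x$, and it changes neither truth value. Repeating this, we may assume that $s$ is in no support of $\ov y$.

Now let $\pi_\lambda = (1-\lambda)\,\mathrm{id} + \lambda\pi \in \Gamma_s$ for $\lambda \in [0,1]$. A small change of $\lambda$ modifies $(\pi_\lambda\ov x,\ov y)$ by a succession of $(s,t)$-moves. So the truth of $R(\pi_\lambda\ov x,\ov y)$ is locally constant in $\lambda$, hence constant.

By Lemma~\ref{lem:split}, $\pi_X$ commutes with definable functions. It fixes every $\alpha_t$, so it is the identity of $H$. Thus $\Gamma_s$ fixes every element with top $s$, and such elements have support $\set{s}$. As $s$ was arbitrary, the spine is thin.
\qed\end{proof}

\begin{lemma}\label{lem:grid}
If $R$ has a twist, then there is a predicate $\bQ$ that defines arithmetic and such that every $M_n(\bQ)$ embeds in the $(\le,R)$-reduct of a member of $\KK$.
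\end{lemma}

\begin{proof}
The \emph{weight} of $(\ov z,s,t)$ is the number of entries whose support contains $s$, plus the number whose support contains $t$. Take a twist of least weight, with $\ov z = (z_1,\ldots,z_p)$. By symmetry, assume that its move increases $t$. Let $X$ be the set of indices $l$ such that $s$ dominates $t$ in $z_l$. Let $Y$ be the set of the other indices $l$ such that $t$ is in the support of $z_l$. Clearly $X \neq \emptyset$. Also $Y \neq \emptyset$, since otherwise an element of $\Gamma$ performs the move.

Choose disjoint open intervals $S \ni s$ and $T \ni t$ containing no other support point of $\ov z$. For $\sigma \in S$ and $\tau \in T$, obtain $z_l(\sigma,\tau)$ by replacing $s$ by $\sigma$ and $t$ by $\tau$, where they occur. A \emph{variant} is a tuple $(z_l(\sigma_l,\tau_l))_l$. It is \emph{diagonal} if it can be written with all $\sigma_l$ equal and all $\tau_l$ equal. To \emph{slide} a variant by $\delta$ is to add $\delta$ to $\tau_l$ for all $l \in X$, staying within $T$. By invariance, sliding a diagonal variant by $\delta > 0$ changes the truth of $R$. We claim a converse:
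\begin{quote}
$(\ast)$ If sliding a variant by $\delta>0$ changes the truth of $R$, then sliding it by some $\delta' \in [0,\delta]$ makes it diagonal.
\end{quote}
To see this, group the indices in $X$ by the value of $\sigma_l$, and slide the groups continuously, one after another. While some group $\sigma$ slides, there is a moment at which the truth of $R$ is not locally constant. A small displacement of this group is a succession of $(\sigma,\tau)$-moves, one for each value $\tau$ in the group. One of these moves gives a twist. If the variant to which it applies were not diagonal, this twist would have smaller weight. So that variant is diagonal. Consequently there is only one group and one value $\tau$, and $(\ast)$ follows.

\medskip
\emph{The structure of size $n$.} Let $K = \lceil \sqrt n\, \rceil$. Choose $K+1$ equally spaced points in each of $S$ and $T$, and name them $0,\ldots,K$. The \emph{cell} $(i,j) \in [K]^2$, in row $i$ and column $j$, contributes the elements $z_l(i,j)$ for all $l$, and $z_l(i,j+1)$ for $l \in X$.

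Take the cells row by row, stopping just before more than $n$ elements have been contributed, and let $Z$ be the set of cells taken. Add fewer than $2p$ spare elements of $H$ to reach exactly $n$. The induced $(\le,R)$-structure is $M_n(\bQ)$. As a finite substructure of a limit, it embeds as required. Since $|Z| \geq n/(2p) - 1$, the set $Z$ has $\Omega(\sqrt n)$ complete rows.

\medskip
\emph{Defining the grid.} Mark with monadic predicates each spare element, the sets $V_l = \set{z_l(i,j) \mid (i,j) \in Z}$, and for $l \in X$ the sets $V_l' = \set{z_l(i,j+1) \mid (i,j) \in Z}$. For the contributed elements whose support meets $T$, also mark the parity of their column.

For $l \in X$, the set $V_l \cup V'_l$ is ordered row by row. So the map $z_l(i,j) \mapsto z_l(i,j+1)$ is the successor or the predecessor in this set, and sliding by one column is first-order definable. By $(\ast)$ and $Y \neq \emptyset$, a tuple in $V_1 \times \cdots \times V_p$ is diagonal if and only if its columns have the same parity and sliding it by one column changes $R$.

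Thus we can define the diagonal tuples, which we identify with the cells of $Z$. Any set of cells can be marked through an entry with index in $X$. After marking where rows start in $V_l$, for some $l \in X$, we can compare the rows of two cells. For $l \in Y$ the set $V_l$ is ordered column by column, so we can compare columns in the same way.

\medskip
\emph{Defining arithmetic.} Marking the cells $(i,i)$ identifies each complete row with the column of the same number. An incomplete last row is treated as the successor of the previous one. For large $n$, marking the cells $(i,j)$ such that bit $i$ of $j$ is $1$ now defines the bit predicate on the $K$ columns. Order and the bit predicate define addition and multiplication in $\FO$, including on numbers written with any fixed number of digits in base $K$~\cite{Immerman99,Schweikardt05}.

It remains to define the rank of each element as such a number. Distinct elements $z_l$ give disjoint families $z_l(i,j)$. The comparison between $z_l(i,j)$ and $z_{l'}(i',j')$ depends only on $l$, $l'$ and the comparisons of $i$ with $i'$ and of $j$ with $j'$. So the number of contributed elements below $z_l(i,j)$ is the sum of the sizes of boundedly many rectangles of indices, with definable sides. The spare elements are handled by a bounded case distinction. Hence rank is definable, and so are addition and multiplication of ranks. Further monadic predicates deal with the finitely many small $n$.
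\qed\end{proof}

Theorem~\ref{thm:dichotomy} follows from the last two lemmas.

\begin{proof}[of Theorem~\ref{thm:dichotomy}]
Let $\ov\bP$ consist of dependent predicates, and consider any spine in a limit of structures $M_n(\ov\bP)$. If it were not thin, Lemmas~\ref{lem:twist} and~\ref{lem:grid} would give a restriction of $\le$, or of a member of $\ov\bP$, that defines arithmetic. This is impossible, because such a restriction is dependent.

Now let $\bP$ be non-dependent. For each $m$, some monadic expansion of some $M_n(\bP)$ defines, by a fixed formula, a complete graph on $m$ vertices with every edge subdivided once. Mark both kinds of vertices. The subdivision vertex of an edge is then a definable function of its two ends, injective on increasing pairs. Ramsey's theorem and compactness give a limit of these expansions with a spine consisting of non-subdivision vertices. This spine is not thin. So Lemmas~\ref{lem:twist} and~\ref{lem:grid} apply to some basic relation. It must be $P$, since $\le$ and monadic predicates are dependent.
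\qed\end{proof}

\subsection{Banded Predicates}
Thinness is more general than dependence. Call $\ov\bP$ \emph{banded} if, for every $m$ and all large enough $n$, the set $[n]$ can be cut into $m$ non-empty intervals so that each tuple of each relation of $\ov\bP_n$ lies within two consecutive intervals.

\begin{theorem}\label{thm:banded}
Every banded tuple is thin.
\end{theorem}

\begin{proof}
Let $\beta(x)$ be the maximum of $x$ and of the entries of all tuples of $\ov\bP$ that have an entry at most $x$. This function is definable and monotone, and it advances by at most one interval. Choose points many intervals apart, and apply Ramsey's theorem and compactness within the prescribed class of lengths. We obtain a spine with $\beta^k(\alpha_s) < \alpha_t$ for all $k$ and all $s<t$.

Fix $s$, and let $X = \set{x \in H \mid x \le \beta^k(\alpha_s) \text{ for some } k}$. This is a $\Gamma_s$-invariant initial segment of $H$, and no tuple of $\ov\bP$ meets both $X$ and $H \setminus X$. So Lemma~\ref{lem:split} applies, and each $\pi_X$ is determined by its values on the spine.

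If $\pi$ fixes $(-\infty,s]$ pointwise, it follows that $\pi_X$ is the identity, so $\pi$ fixes $X$ pointwise. If $\pi$ fixes $[s,\infty)$ pointwise, then $\pi_X = \pi$, so $\pi$ fixes $H \setminus X$ pointwise. Hence no support has points strictly on both sides of $s$. This holds for every $s$, so the spine is thin.
\qed\end{proof}

\section{A Substitution Property}\label{sec:substitution}
This section shows how to eliminate thin predicates.

\begin{theorem}\label{thm:substitution}
Let $\varphi$ be a sentence of $\FOMOD$ and let $\ov\bP$ be thin. Suppose that $L_{\varphi,\ov\bP}$ is regular or has a neutral letter. Then there are a sentence $\varphi'$ and regular predicates $\ov\bQ$ such that $L_{\varphi',\ov\bQ} = L_{\varphi,\ov\bP}$ and every trace of $\varphi'$ is a trace of $\varphi$.
\end{theorem}

A letter is \emph{neutral} if inserting or deleting it never affects membership.

The plan is to stretch the input word along a thin spine, and to restrict each quantifier to finitely many orbits of the hull. An element of such an orbit is described by a single index, which will be a position of the input. Modular quantifiers also require weights, and these turn out to be regular predicates.

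\subsection{Types over a Thin Spine}
Fix a limit $N$ with a thin spine. A set $C \subseteq \R$ \emph{anchors} a tuple $\ov x$ of $N$ if, for every numerical formula $\theta$, the truth of $\theta(\ov x,\alpha_{\ov t})$ depends only on the order type of $\ov t$ over $C$.

\begin{lemma}\label{lem:anchor}
Every $k$-tuple of $N$ is anchored by at most $k$ points.
\end{lemma}

\begin{proof}
Call an interval $[s,t]$ \emph{sensitive} for $\ov x$ if $\theta(\ov x,\alpha_s,\alpha_{\ov w})$ and $\theta(\ov x,\alpha_t,\alpha_{\ov w})$ have different truth values for some $\theta$ and some indices $\ov w$ outside $[s,t]$.

Suppose that $k+1$ disjoint intervals are sensitive. This is witnessed by one formula with parameters in the spine, so they are also sensitive for some $\ov x' \in H^k$. One of them, say $[s,t]$ with witness $\ov w$, avoids the at most $k$ support points of $\ov x'$. Some element of $\Gamma$ fixes these points and $\ov w$, and sends $s$ to $t$. This is a contradiction.

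A family of compact intervals without $k+1$ disjoint members is met by a set $C$ of at most $k$ points. (The greedy choice of right endpoints proves this for finite families, and compactness of $[-\infty,\infty]^k$ gives the general case.) Two tuples with the same order type over $C$ are connected by steps that move one value across a closed interval avoiding $C$ and the other values. Such an interval is not sensitive, so $C$ anchors $\ov x$.
\qed\end{proof}

Let $\Delta$ be a finite set of numerical formulae $\theta(\ov x,z_1,\ldots,z_r)$ with $r \geq 1$, and let $G \subseteq \R$. The \emph{$\Delta$-type of $\ov x$ over $G$} is the map $G^r \to \set{0,1}^\Delta$ giving the truth values of the $\theta(\ov x,\alpha_{\ov t})$.

\begin{lemma}\label{lem:witness}
For every finite set $\Delta$ of formulae $\theta(\ov x,y,\ov z)$, there are a finite set $\mathcal F$ of definable functions and an integer $E$ with the following property. Let $G \subseteq G' \subseteq \R$, where $G$ is finite and $G'$ has at least $E$ points in each component of $\R \setminus G$. For all $\ov x, y$ in $N$, there are $f \in \mathcal F$ and $\ov t$ in $G'$ such that $(\ov x,f(\ov x,\alpha_{\ov t}))$ has the same $\Delta$-type over $G$ as $(\ov x,y)$.
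\end{lemma}

\begin{proof}
Let $k = |\ov x|$, $r = |\ov z|$ and $r' = k+1+(k+2)^2 r$. The set $\mathcal F$ consists of the functions returning the least $y$ such that $(\ov x,y)$ has a prescribed $\Delta$-type over a list of at most $r'$ further arguments. They return the first position if there is no such $y$.

We first allow arbitrary real indices $\ov t$. Let $C$ anchor $(\ov x,y)$, with $|C| \le k+1$. Let $J$ consist of $C$ and of $(k+2)r$ points in each component of $\R \setminus C$. For some $f \in \mathcal F$, the element $y' = f(\ov x,\alpha_J)$ gives the same $\Delta$-type over $J$ as $y$. Let $C'$ anchor $(\ov x,y')$, with $|C'| \le k+1$.

In each component $U$ of $\R \setminus C$, choose a component of $U \setminus C'$ containing at least $r$ points of $J$. Let $B$ be the union of $C$ and the chosen intervals. Every $r$-tuple in $B$ has the same order type over $C \cup C'$ as some $r$-tuple in $J$. So $y$ and $y'$ give the same $\Delta$-type over $B$.

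Choose $\pi \in \Gamma$ fixing $C$ pointwise with $\pi G \subseteq B$, and put $y'' = f(\ov x,\alpha_{\pi^{-1}J})$. Since $C$ anchors both $\ov x$ and $(\ov x,y)$, for all $\theta \in \Delta$ and $\ov w \in G^r$ we have
\[ \theta(\ov x,y'',\alpha_{\ov w}) \iff \theta(\ov x,y',\alpha_{\pi\ov w}) \iff \theta(\ov x,y,\alpha_{\pi\ov w}) \iff \theta(\ov x,y,\alpha_{\ov w})\ . \]

To obtain indices in $G'$, put $E = (k+1)r'$, and let $C_0$ anchor $\ov x$, with $|C_0| \le k$. In each component of $\R \setminus G$, choose an open interval that avoids $C_0$ and contains $r'$ points of $G'$. The union of $G$ and these intervals is order-isomorphic to $\R$. Applying the first part to the corresponding thin spine gives indices $\ov t$ in this union. We may replace them by indices in $G'$ with the same order type over $G \cup C_0$.
\qed\end{proof}

We next count the realizations of a type. Let $G$ be finite and $p : G^r \to \set{0,1}^\Delta$. Two consecutive points $t<t'$ of $G$ form an \emph{active pair} of $p$ if replacing $t$ by $t'$ throughout some tuple not containing $t'$ changes the value of $p$. Cutting $G$ inside each active pair divides it into \emph{segments}. Let $J(p)$ consist of the first $r$ and the last $r$ points of every segment, or of the whole segment if it is shorter. Write $p \prec p'$ if $p' \neq p$ and $p'$ agrees with $p$ on $J(p)^r$.

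\begin{lemma}\label{lem:count}
The $\Delta$-type of a $k$-tuple over $G$ has at most $2k$ active pairs. If $p \prec p'$, then $p'$ has strictly more active pairs than $p$.
\end{lemma}

\begin{proof}
For an active pair $t<t'$, the interval $[t,t']$ meets every anchoring set. Each point is in at most two such intervals, so Lemma~\ref{lem:anchor} gives the first claim.

Two tuples of the same order type, whose corresponding entries lie in the same segments, have the same value under $p$: they are connected by steps across inactive pairs. Take a tuple witnessing an active pair $t<t'$. Pack its entries in the segment of $t$ to the right. Pack those in the other segments to the left, leaving $t'$ unused. The result is a witness inside $J(p)$.

So if $p \prec p'$, every active pair of $p$ is active for $p'$. If $p'$ had no other active pair, packing an arbitrary tuple into $J(p)$ would give $p'=p$.
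\qed\end{proof}

Fix $q$ and a $k$-tuple $\ov x$. Let $\mu(p)$ be the size modulo $q$ of the set of $y$ such that $(\ov x,y)$ has type $p$ over $G$. Let $\nu(p)$ be the size of the set of $y$ for which this type agrees with $p$ on $J(p)^r$. Consider only maps with at most $2k+2$ active pairs, which include all realized types. Additivity gives
\begin{equation}\label{eq:count}
\mu(p) = \nu(p) - \sum_{p \prec p'} \mu(p')\ .
\end{equation}
By Lemma~\ref{lem:count}, this recursion has depth at most $2k+3$. Moreover, $\nu(p)$ is expressed by a numerical formula with at most $2r(2k+3)$ parameters from the spine. Both bounds are independent of $G$.

\subsection{Translating the Sentence}
Let $\varphi$ and $\ov\bP$ be as in Theorem~\ref{thm:substitution}, and put $L = L_{\varphi,\ov\bP}$.

If $L$ is regular, let $\eta$ be its syntactic morphism onto a monoid $M$, and let $d = |M|!$. A word $v$ with $d \le |v| < 2d$ has two prefixes of length at most $|M|$ with the same image. So we can fix a factorization $v = v'v''$ and a word $e$ of length $d$ with $\eta(v'e) = \eta(v')$. If instead $L$ has a neutral letter $e$, take $d=1$ and $v'=v$. In both cases, replacing a factor $v$ by one of its \emph{inflations} $v'e^jv''$ does not affect membership in $L$.

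Quantifier-free sentences with regular predicates can describe the words shorter than $d$ and test the length modulo $d$. We therefore fix $\rho \in [d]$ and consider only words $u$ of length $md+\rho$ with $m \geq 1$. Write $u = v_0 \cdots v_{m-1}$, where the last \emph{block} has length $d+\rho$ and the others have length $d$.

Let $n \equiv \rho \bmod d$, and let $0 = b_0 < b_1 < \cdots < b_m = n$ have gaps at least $2d$, with $b_1,\ldots,b_{m-1}$ divisible by $d$. Inflate each $v_i$ to fill $[b_i,b_{i+1})$. The letter at a position $x$ of this interval is determined by $v_i$, by $x$ modulo $d$, and by the distances from $x$ to both ends of the interval, capped at $2d$. For fixed $u$, the letters are thus numerically definable from $b_1,\ldots,b_{m-1}$. Substituting these definitions in a formula $\psi$ gives a numerical formula $\psi^u$ with these parameters. For every such $n$ and $\ov b$, the formula $\varphi^u$ holds in $M_n(\ov\bP)$ if and only if $u \in L$.

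Take a limit $N$ of $\set{M_n(\ov\bP) \mid n \equiv \rho \bmod d}$ with a thin spine. Its elements are infinitely far from each other and from both ends. Rounding them down, we may assume that they are divisible by $d$. From now on we set $b_i = \alpha_i$ for $0<i<m$. Since $N$ is a limit,
\begin{equation}\label{eq:transfer}
u \in L \iff N \models \varphi^u\ .
\end{equation}
For an integer $D \geq 1$, put $G_D = \frac1D\Z \cap [-D,m+D]$.

\begin{lemma}\label{lem:types}
For each subformula $\psi(\ov x)$ of $\varphi$, there are $\Delta$ and $D$, independent of $u$, such that for $\ov x$ in $N$ the truth of $\psi^u(\ov x)$ is determined by $u$ and the $\Delta$-type of $\ov x$ over $G_D$.
\end{lemma}

\begin{proof}
For atoms this follows from the description of the letters. For a connective, take the union of the sets $\Delta$, adding dummy variables if needed, and the product of the integers $D$. Now let $\psi$ quantify $y$ in $\chi(\ov x,y)$, and let $\Delta$ and $D$ work for $\chi$.

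If the quantifier is $\exists$ or $\forall$, the truth of $\psi^u(\ov x)$ is determined by $u$ and the set of $\Delta$-types over $G_D$ of the tuples $(\ov x,y)$. Lemma~\ref{lem:witness} applies to $G_D \subseteq G_{D'}$, for a large multiple $D'$ of $D$ independent of $m$. So this set is determined by the type of $\ov x$ over $G_{D'}$ for the formulae $\theta(\ov x,f(\ov x,\ov z'),\ov z)$, with $\theta \in \Delta$ and $f \in \mathcal F$.

If the quantifier is modular, the truth of $\psi^u(\ov x)$ is determined by $u$ and the numbers $\mu(p)$. By~\eqref{eq:count}, these are determined by the numbers $\nu(p)$. The latter can be read from the type of $\ov x$ over $G_D$ for a fixed finite set of formulae.
\qed\end{proof}

For $h \in H$, let $h^{+i}$ be its image under the translation $t \mapsto t+i$. For fixed $h_1,\ldots,h_k$ and a fixed numerical formula $\theta$, the truth of $\theta(h_1^{+i_1},\ldots,h_k^{+i_k})$ depends only on how the supports are ordered. This amounts to comparing the differences $i_l - i_{l'}$ with constants, so:
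\begin{quote}
$(\dagger)$ The truth of $\theta(h_1^{+i_1},\ldots,h_k^{+i_k})$ is a regular predicate of $\ov i \in [m]^k$.
\end{quote}
This also covers the parameters $\alpha_t$ with $t \in G_D$: they have the form $h^{+i}$, with $i \in [m]$ and $h$ in a finite set independent of $m$. We represent the block number $i$ by the position $di$ of $u$. Regular predicates of block numbers then become regular predicates of positions.

\begin{lemma}\label{lem:translate}
For each subformula $\psi(x_1,\ldots,x_k)$ of $\varphi$ and each $\ov h \in H^k$, there is a formula $\psi_{\ov h}(x_1,\ldots,x_k)$ with regular predicates, whose traces are traces of $\psi$, such that for all $u$ and all $\ov i \in [m]^k$,
\[ N \models \psi^u(h_1^{+i_1},\ldots,h_k^{+i_k}) \iff u \models \psi_{\ov h}(di_1,\ldots,di_k)\ . \]
\end{lemma}

\begin{proof}
We use induction on $\psi$. Numerical atoms are covered by $(\dagger)$, and connectives are kept.

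\emph{Letter atoms.} The position read has the form $h^{+i}$ for a fixed $h$, if it exists. Let the support of $h$ be contained in $\set{t}$. The relation between $h^{+i}$ and $\alpha_j$ depends only on the comparison of $j$ with $t+i$. So $h^{+i}$ lies in the first inflated block, in the last one, or in one whose number is within $1$ of $t+i$. Which case occurs, the residue modulo $d$ and the capped distances are regular predicates of $i$. Hence the letter is determined by regular predicates and by the letters of $u$ at bounded distance from $di$ or from an end. This gives quantifier-free formulae for the atom and its negation.

\emph{Candidates.} Let $\psi$ quantify $y$ in $\chi(\ov x,y)$, and put $\ov x = (h_l^{+i_l})_l$. Take $\Delta$ and $D$ for $\chi$ from Lemma~\ref{lem:types}. Below, the type of $y$ means the $\Delta$-type of $(\ov x,y)$ over $G_D$. By Lemma~\ref{lem:witness}, every realized type is that of some $f(\ov x,\alpha_{\ov t})$, with $f \in \mathcal F$ and $\ov t$ in $G_{D'}$.

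These elements lie in a finite set of orbits independent of $u$ and $\ov i$, because the tuples $(\ov x,\alpha_{\ov t})$ do. Each has at most one support point, which belongs to $G_{D'}$ or to a support of $\ov x$. Such a point has the form $t+j$, with $j \in [m]$ and $t$ in a fixed finite set. So there is a finite $W \subseteq H$, independent of $u$ and $\ov i$, such that every realized type is the type of a \emph{candidate} $h^{+j}$ with $(h,j) \in W \times [m]$.

\emph{First-order quantifiers.} Let $B(y)$ be the regular predicate saying that $y$ starts a block. By Lemma~\ref{lem:types}, we can translate $\exists y\,\chi$ and $\forall y\,\chi$ as
\[ \bigvee_{h \in W} \exists y\ (B(y) \wedge \chi_{\ov h,h}) \qquad\text{and}\qquad \bigwedge_{h \in W} \forall y\ (\neg B(y) \vee \chi_{\ov h,h})\ . \]

\emph{Modular quantifiers.} Let $\psi = \exists^{r,q} y\ \chi$. Order $W \times [m]$ lexicographically. If $(h,j)$ is the first candidate of its type $p$, put $w_h(\ov i,j) = \mu(p)$. Otherwise put $w_h(\ov i,j) = 0$. Then
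\[ |\set{y \mid \chi^u(\ov x,y)}|_q = \sum_{(h,j)\,:\ \chi^u(\ov x,h^{+j})} w_h(\ov i,j)\ . \]

We claim that each condition $w_h(\ov i,j) = c$ is definable in $\FOMOD$ over $([m],\le)$, and hence regular. In this structure we can quantify over candidates and over points of $G_D$, as both are indexed by boundedly many copies of $[m]$. By $(\dagger)$, we can then define equality of the types of two candidates, the active pairs and the set $J(p)$ of the type $p$ of a candidate, and the relation $\prec$. The value $\nu(p)$ is given by fixed formulae applied to $\ov x$, to the candidate and to the boundedly many elements $\alpha_t$ with $t \in J(p)$. So it is definable too. Finally, unfold~\eqref{eq:count} to its bounded depth. Unrealized types contribute zero, so each sum ranges over first candidates and is expressed by modular quantifiers. This proves the claim.

We can therefore translate $\psi$ as
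\[ \bigvee_{(r_{h,c})}\ \bigwedge_{h \in W,\ c \in \Z/q\Z} \exists^{r_{h,c},q} y\ \big(B(y) \wedge w_h(\ov x,y) = c \wedge \chi_{\ov h,h}\big)\ , \]
where $w_h(\ov x,y)=c$ is a single regular atom, and the disjunction ranges over the families of residues with $\sum_{h,c} c \cdot r_{h,c} \equiv r \bmod q$. In all three translations the quantifier keeps its kind, its variable and its modulus, so no new trace appears.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:substitution}]
Apply Lemma~\ref{lem:translate} to $\varphi$. By~\eqref{eq:transfer}, the resulting sentence defines $L$ on the words of length $md+\rho$ with $m \geq 1$. Combine these sentences, for $\rho \in [d]$, with the quantifier-free tests on the length and on the short words.
\qed\end{proof}

\section{Applications}\label{sec:applications}
Let $\REG$ be the class of regular languages. We say that $\F[\le,\PP]$ has the \emph{Straubing property} if $\F[\le,\PP] \cap \REG \subseteq \F[\Reg]$. It has the \emph{Crane Beach property} if all its languages with a neutral letter are in $\F[\le]$.

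\subsection{The Straubing and Crane Beach Properties for Hereditary Classes}

\begin{theorem}\label{thm:main}
Let $\PP$ be a hereditary class containing $\Arb_1$. The following are equivalent:
\begin{enumerate}
\item[(1)] $\PP \subseteq \Dep$;
\item[(2)] $\F[\le,\PP]$ has the Straubing property for every fragment $\F$;
\item[(3)] $(\FOMOD)[\le,\PP]$ has the Crane Beach property.
\end{enumerate}
If they fail, then $(\FOMOD)[\le,\PP]$ has the Straubing property if and only if $\ACC \neq \NC$.
\end{theorem}

The negative statements reduce to the next lemma, which assembles known techniques. Its second item is the colour-coding argument of Chen, Flum and Huang~\cite{CFH17}. Its third uses the self-reduction of Allender and Kouck\'y~\cite{AK10}.

\begin{lemma}\label{lem:arith}
Let $\PP$ contain $\Arb_1$ and the members of a tuple that defines arithmetic.
\begin{enumerate}
\item[(a)] $\FO[\le,\PP]$ contains a non-regular language with a neutral letter.
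\item[(b)] For some $c$, first-order logic of quantifier rank at most $c$ does not have the Straubing property over $\PP$.
\item[(c)] $(\FOMOD)[\le,\PP]$ has the Straubing property if and only if $\ACC \neq \NC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is such a language in $\FO[\le,+,\times]$~\cite{BILST05}.

(b) Fix $t$. For large $n$ and any $t$ elements of $[n]$, there are $k<p<n$ such that $x \mapsto (kx \bmod p) \bmod t^2$ is injective on them~\cite{FKS84,CFH17}. So on long words, the regular property ``there are at least $t$ letters $a$'' is expressed by
\[ \exists p\, \exists k \bigvee_{J \subseteq [t^2],\, |J| = t}\ \bigwedge_{j \in J} \exists x\, \exists y\ \big(\ba(x) \wedge y = (kx \bmod p) \wedge y \equiv j \bmod t^2\big)\ . \]
The middle conjunct is a fixed formula of arithmetic, and the last one is a monadic predicate. Short words need no quantifiers. So the rank is at most some $c$ independent of $t$.

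Now take a first-order sentence of rank at most $c$ with regular predicates. Choose $K$ as in the definition of regularity, valid for all its predicates and larger than all offsets in its letter atoms. Consider $(ab^{K-1})^m$ and $(ab^{K-1})^{m+1}$ with $m = 2^{c+1}$. Duplicator wins the Ehrenfeucht--Fra\"iss\'e game with $c+1$ rounds on linear orders of sizes $m$ and $m+1$. During the first $c$ rounds, her strategy preserves order, adjacency and endpoints. Playing it on the blocks $ab^{K-1}$, and copying offsets within blocks, preserves all atoms of the sentence. Hence the sentence does not express the above property for $t = m+1$.

(c) If $\ACC \neq \NC$, then even $(\FOMOD)[\le,\Arb]$, which equals $\ACC$, has the Straubing property~\cite{BCST92,Straubing94}. Suppose that $\ACC = \NC$. Then for each $g \in S_5$, some sentence with arbitrary predicates says that a word over $S_5$ has product $g$. Let $r \geq 1$ bound the arities of these predicates, and put $\ell = \lfloor n^{1/r} \rfloor$.

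The values of these predicates at length $\ell$ can be stored in monadic predicates on $[n]$ and read using arithmetic. So we can define the product of any definable sequence of $\ell$ group elements. For $j = 1,\ldots,2r$ in turn, this defines the product of the factor of length $\ell^j$ starting at a given position, padded with identities beyond the end of the word. For $n \geq 2^r$ we have $\ell^{2r} \geq n$. Thus the word problem of $S_5$ is in $(\FOMOD)[\le,\PP]$. It is not in $(\FOMOD)[\Reg] = (\FOMOD)[\le]$, whose languages have solvable syntactic monoids~\cite{STT95}.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Under (1), every finite tuple from $\PP$ is thin by Theorem~\ref{thm:dichotomy}. Theorem~\ref{thm:substitution} then gives (2). It also gives (3), because regular predicates are definable from $\le$ in $\FOMOD$.

If (1) fails, then $\PP$ contains a predicate that defines arithmetic, by Theorem~\ref{thm:dichotomy} and heredity. Lemma~\ref{lem:arith} refutes (2) and (3), and gives the last statement.
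\qed\end{proof}

Since regular predicates are dependent, we obtain an equality.

\begin{corollary}
For every fragment $\F$, we have $\F[\le,\Dep] \cap \REG = \F[\Reg]$. For the fragments listed first in Example~\ref{ex:fragments}, this holds with the usual letter atoms $\ba(x)$ alone.
\end{corollary}

\subsection{Predicates of Finite Degree or Small Span}
A predicate has \emph{finite degree}~\cite{CP17} if $\bP_n = \bQ \cap [n]^k$ for a relation $\bQ$ on the natural numbers in which each number occurs in finitely many tuples. The \emph{span} of $\bP_n$ is the largest distance between two entries of one of its tuples. Monadic predicates have span $0$.

\begin{corollary}\label{cor:banded}
Let $\PP$ be the class of all predicates of span $o(n)$, or the class of all predicates that are monadic or of finite degree. Then $\F[\le,\PP]$ has the Straubing property for every fragment $\F$, and $(\FOMOD)[\le,\PP]$ has the Crane Beach property.

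For any $\varepsilon>0$, both statements fail for the predicates of span at most $\varepsilon n$. Over these predicates, the Straubing property of $\FOMOD$ is equivalent to $\ACC \neq \NC$.
\end{corollary}

\begin{proof}
A finite tuple of predicates of span $o(n)$ is banded, using intervals of almost equal length. For predicates of finite degree, choose the intervals from left to right, each extending past all tuples that meet the earlier ones, and let the last interval take the remaining positions. Monadic predicates impose no constraint. So Theorems~\ref{thm:banded} and~\ref{thm:substitution} apply.

For the second part we may assume $\varepsilon<1$. Put $\ell = \lfloor \varepsilon n \rfloor$. Addition and multiplication restricted to $[\ell]$, and the relation $y = x+\ell$, have span at most $\varepsilon n$. A bounded number of applications of the last relation gives the digits of any position in base $\ell$. So these three predicates define arithmetic, and Lemma~\ref{lem:arith} applies.
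\qed\end{proof}

\end{document}
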